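# Sharp thresholds for breathers in the locally perturbed condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov–Ma and superregular breathers hidden in small localized condensate perturbations (SLCP) are a source of rogue waves in the focusing nonlinear Schrödinger equation. Their presence in perturbations of general shape has so far been shown numerically or for special profiles. We find exact conditions for it. For every integrable complex perturbation, each breather eigenvalue requires the area of the perturbation to exceed an explicit elliptic integral, and this bound is sharp. We also find the exact minimal area of a superregular pair. It equals $\pi/2$ from the most unstable wave number upward and is smaller for longer waves. A single unpaired breather always needs less. For small wave packets with an arbitrary constant complex phase, we obtain the numbers and the eigenvalues of both types of breathers from two limiting problems.

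## Introduction

Waves of extreme amplitude can grow from weak disturbances of a uniform wave train, both on water and in optical fibers. The basic model of this process is the focusing nonlinear Schrödinger equation (NLSE)

$$
i\psi_t+\tfrac12\psi_{xx}+(|\psi|^2-A^2)\psi=0 . \tag{1}
$$

Its condensate solution $\psi=A>0$ is modulationally unstable. Wave numbers $0<k<2A$ grow at the rate $k\sqrt{A^2-k^2/4}$, which is largest at $k=\sqrt2A$. The inverse scattering transform [1,2] splits a localized perturbation into breathers and continuous spectrum waves.

V.E. Zakharov and A.A. Gelash discovered that superregular pairs of breathers can hide in SLCP [3]. A.A. Gelash then showed how collisions of superregular and Kuznetsov–Ma breathers produce rogue waves [4]. To argue that these breathers occur in a wide class of SLCP, he computed the spectra of several wave packets. Imaginary packets contained superregular pairs, and real packets contained Kuznetsov–Ma breathers. Mixed perturbations were left open.

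Collisions [5] and the long-time dynamics of a breather together with radiation [6] have since been studied in detail. Less is known about which perturbations contain breathers. M. Conforti et al. [7] and S. Trillo and M. Conforti [8] described the appearance of pairs for particular profiles. G. Biondini and X. Luo proved that real single-lobe potentials on a background have only imaginary eigenvalues [9]. Accurate numerical methods are also available [10].

On zero background there is a general answer. M. Klaus and J.K. Shaw proved that a soliton requires $\int|\psi|\,dx>\pi/2$, and that this constant is optimal [11]. On the condensate, G. Biondini and E. Fagerstrom showed that arbitrarily small perturbations can have eigenvalues, so no uniform threshold exists [12]. The area bounds of [13] concern perturbations of self-adjoint Dirac operators, a class that does not include the condensate problem.

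Here we show that the condensate does obey a sharp area theorem, with a threshold that depends on the wave number of the breather. We find the thresholds for one breather, for a superregular pair, and for perturbations of fixed phase. We then determine the breather content of the packets of [4], including the mixed ones.

## Breather eigenvalues of the NLSE

Write the initial condition as $\psi=A+u$, where $u=a+ib\in L^1(\mathbb R)$ with real $a,b$. The *area* of the perturbation is

$$
S=\int|u|\,dx .
$$

Breathers correspond to the values of $\lambda$, in the upper half-plane and off the branchcut $[0,iA]$, for which the Zakharov–Shabat system

$$
\Phi'=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}\Phi \tag{2}
$$

has a nonzero square-integrable solution. As in [3,4] we use the uniformization

$$
\lambda=iA\cosh(z-i\alpha),\qquad \zeta=\sqrt{\lambda^2+A^2}=iA\sinh(z-i\alpha), \tag{3}
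$$

with $z>0$ and $|\alpha|<\pi/2$. We put

$$
k=2A\sin|\alpha|,\qquad \kappa=\cot|\alpha| .
$$

A breather has width of order $1/\operatorname{Im}\zeta$ and peak amplitude $A+2\operatorname{Im}\lambda$. Kuznetsov–Ma breathers have $\alpha=0$. For $\alpha\ne0$ and $z\ll1$ the eigenvalue is close to the branchcut, and the breather is a wide moving packet with wave number $k$. A superregular pair consists of two such eigenvalues on opposite sides of the cut, placed symmetrically or nearly so.

## Analytical theory of breather thresholds

The first result needs no assumption on the amplitude, shape or phase of the perturbation.

**Theorem 1.** *If $u\in L^1$ has the eigenvalue (3), then*

$$
S>S_1(\alpha)=\sin|\alpha|\,K(\cos\alpha)=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1+\kappa^2\cos^22\vartheta}}, \tag{4}
$$

$$
S>\arccos\frac{\cos\alpha}{\cosh z}. \tag{5}
$$

*Here $K$ is the complete elliptic integral of the first kind with modulus $\cos\alpha$, and $S_1(0)=0$.*

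The function $S_1$ increases from $0$ at the branch point to $\pi/2$ at the real axis, and $S_1\sim|\alpha|\ln(4/|\alpha|)$ for small $\alpha$. It thus connects the absence of a threshold found in [12] with the constant of [11].

For $S<\pi/2$, define $\alpha_S>0$ by $S_1(\alpha_S)=S$. Theorem 1 confines all eigenvalues to the strip

$$
A\cos\alpha_S<\operatorname{Im}\lambda<A/\cos S . \tag{6}
$$

Both ends are sharp. The upper one is approached by narrow real boxes, and the lower one by the perturbations of Theorem 2(a).

Now fix $0<\alpha<\pi/2$ and the point $\lambda_0=iA\cos\alpha$ of the branchcut. A sequence of perturbations $u_n\in L^1$ *carries a breather* if it has eigenvalues $\lambda_n\to\lambda_0$. It *carries a pair* if it has eigenvalues $\lambda_n^\pm\to\lambda_0$ with $\pm\operatorname{Re}\lambda_n^\pm>0$.

**Theorem 2.** *The smallest possible value of $\liminf S(u_n)$ is as follows.*

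*(a) For sequences that carry a breather, it is $S_1(\alpha)$.*

*(b) For sequences that carry a pair, it is*

$$
S_2(\alpha)=\int_0^{\pi/2}\frac{d\vartheta}{\max(1,\kappa|\cos2\vartheta|)}=
\begin{cases}
\pi/2,&k\ge\sqrt2A,\\[4pt]
\arcsin\dfrac1\kappa+\dfrac{\operatorname{arccosh}\kappa}{\kappa},&k\le\sqrt2A .
\end{cases} \tag{7}
$$

*(c) For sequences $u_n=e^{i\varphi}f_n$ with fixed $\varphi$ and real $f_n$, it is the same for a breather and for a pair. It equals $\pi/(2g)$, where*

$$
g^2=1-\frac{4A^2\cos^2\varphi}{k^2}, \tag{8}
$$

*if $g^2>0$, and it is infinite otherwise.*

*Each finite value is attained by smooth compactly supported perturbations with $\sup|u_n|\to0$. In case (b) these can be chosen with at least $N$ eigenvalues tending to $\lambda_0$ from each side, for any prescribed $N$.*

Comparing the integrands gives $S_1<S_2$ for every wave number. At the maximum of the growth rate, $S_1=K(1/\sqrt2)/\sqrt2\approx1.311$ and $S_2=\pi/2$. Between the two thresholds an SLCP can contain a moving breather near $\lambda_0$, but not its superregular partner. This possibility is absent from the classification in [4]. The pairing argument given there balances the condensate phase jumps of pure breather solutions, so it does not apply when continuous spectrum waves are present.

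Both theorems are proved in the Appendix. As in [11], we follow an angle that an eigenfunction must sweep out. The new elements are two explicit comparison functions, used as in the verification method of optimal control.

## Perturbations with an arbitrary constant phase

The perturbations examined numerically in [4] have the form $u=e^{i\varphi}f$ with real $f$. Changing the sign of $f$ if necessary, we assume

$$
B=A\cos\varphi\ge0,\qquad D=A\sin\varphi .
$$

The constant $D$ can be removed exactly, by the standard device for a constant mass term in a Dirac operator [14].

**Proposition 3.** *For real $f\in L^1$, the number $\lambda$ is an eigenvalue of $A+e^{i\varphi}f$ if and only if $\mu=\sqrt{\lambda^2+D^2}$, $\operatorname{Im}\mu>0$, is an eigenvalue of the real potential $B+f$. Eigenvalues with $\operatorname{Re}\lambda\ne0$ come in pairs $\lambda,-\lambda^*$ and satisfy*

$$
\operatorname{Im}\mu\le\sup|f|,\qquad(\operatorname{Im}\lambda)^2\le D^2+\sup f^2 . \tag{9}
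$$

*Proof.* A constant diagonal gauge replaces $\psi$ by $e^{-i\varphi}\psi=B+f-iD$. In terms of Pauli matrices, the matrix in (2) becomes

$$
-i(\lambda\sigma_3+D\sigma_1)+i(B+f)\sigma_2 .
$$

Since $\mu\neq0$, a constant complex rotation about $\sigma_2$ takes $\lambda\sigma_3+D\sigma_1$ to $\mu\sigma_3$. This proves the equivalence. Complex conjugation of the real problem gives the pairing.

For an eigenfunction of the real problem put $Z=2\Phi_1^*\Phi_2$. Then

$$
(\operatorname{Im}Z)'=2\operatorname{Re}\mu\,\operatorname{Re}Z,\qquad
(|\Phi_1|^2-|\Phi_2|^2)'=2\operatorname{Im}\mu\,|\Phi|^2+2(B+f)\operatorname{Re}Z .
$$

If $\operatorname{Re}\lambda\ne0$, then $\operatorname{Re}\mu\ne0$, and the first identity gives $\int\operatorname{Re}Z=0$. The second then gives $\operatorname{Im}\mu\int|\Phi|^2=-\int f\operatorname{Re}Z$. Since $|Z|\le|\Phi|^2$, the first bound follows.

For $D\neq0$ write $\mu=D\cosh w$ and $\lambda=D\sinh w$. Then $(\operatorname{Im}\lambda)^2-(\operatorname{Im}\mu)^2=D^2\sin^2(\operatorname{Im}w)\le D^2$, which gives the second bound. For $D=0$ it coincides with the first. ∎

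Thus, as the amplitude tends to zero, superregular breathers with $k<2A|\cos\varphi|$ are excluded however large the area is.

Next consider a wave packet with carrier $0<k<2A$ and a complex Schwartz envelope $F\not\equiv0$:

$$
u=\varepsilon e^{i\varphi}\left[F(\varepsilon x)e^{ikx}+\text{c.c.}\right]. \tag{10}
$$

The modulated sums of harmonics with random phases used in [4] have this form when their frequency spacing and inverse width are proportional to $\varepsilon$.

We introduce two limiting problems in $X=\varepsilon x$. If $g^2>0$, let $\nu_j$ be the eigenvalues in the upper half-plane of the zero-background system (2) with potential $gF^*(X)$. If $g^2\le0$, there are no $\nu_j$. Let $\omega_j>0$ label the bound states of

$$
-y''-\frac{8B^2}{k^2}|F|^2y=-\omega^2y . \tag{11}
$$

**Theorem 4.** *Fix $\delta>0$ different from all $\operatorname{Im}\nu_j$ and $\omega_j$. For sufficiently small $\varepsilon$, the eigenvalues of (10) with $\operatorname{Im}\zeta>\delta\varepsilon$, counted with multiplicity, are exactly the following:*

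1. *one superregular pair $\zeta,-\zeta^*$, with $\zeta=k/2+\varepsilon\nu_j+o(\varepsilon)$, for each $\operatorname{Im}\nu_j>\delta$;*
2. *one Kuznetsov–Ma eigenvalue, with $\zeta=i\varepsilon\omega_j+o(\varepsilon)$, for each $\omega_j>\delta$.*

An attractive well in one dimension always has a bound state. Hence every sufficiently weak packet (10) that is not purely imaginary contains a Kuznetsov–Ma breather.

Pairs require $|\cos\varphi|<k/2A$. For a nonnegative single-lobe envelope, the counting theorem of [11] says that the number of $\nu_j$ is the number of integers $j\ge0$ with $(j+\frac12)\pi<g\int F\,dX$. For $F=H\operatorname{sech}X$ both limiting problems are solvable (see [15] for the first):

$$
\nu_j=i\left(gH-j-\tfrac12\right),\qquad \omega_j=\ell-j,\qquad \ell(\ell+1)=8B^2H^2/k^2 .
$$

Here $\ell\ge0$, and $j=0,1,\dots$ runs as long as the corresponding $\operatorname{Im}\nu_j$ or $\omega_j$ is positive.

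The two observations of [4] are the extreme cases of Theorem 4. Imaginary packets have $B=0$ and give only pairs. Real packets have $g^2<0$ and give only Kuznetsov–Ma breathers.

## Discussion and Conclusion

Both collision scenarios of rogue wave formation in [4] start from a superregular pair. Theorem 2 gives the exact area that an SLCP needs in order to contain one, and shows that any number of pairs can be obtained at the same threshold. Theorem 4 shows that a single packet of intermediate phase can supply both types of breathers. Inequality (6) gives the optimal range of breather heights at a given area below $\pi/2$.

These results concern the discrete spectrum, which is conserved in time. Whether particular breathers collide with the phases needed for a rogue wave depends also on their norming constants and on the continuous spectrum, which we have not analyzed. Theorem 4 does not describe eigenvalues with $\operatorname{Im}\zeta=o(\varepsilon)$, that is, breathers much wider than the packet. Theorems 1 and 2 hold for every realization of localized broadband noise, but the statistics of its eigenvalues is a separate problem.

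## APPENDIX

The area is invariant under the scaling of the NLSE, so we set $A=1$. We use repeatedly that an absolutely continuous function has zero derivative almost everywhere on each of its level sets.

### Angle between the condensate modes

Put $\Phi=P\Psi$, where

$$
P=\begin{pmatrix}1&p\\p&1\end{pmatrix},\qquad p=-e^{-z+i\alpha}.
$$

System (2) becomes

$$
\Psi'=\begin{pmatrix}-i\zeta-ia/\zeta&ib+a\lambda/\zeta\\ ib-a\lambda/\zeta&i\zeta+ia/\zeta\end{pmatrix}\Psi . \tag{12}
$$

Since $u\in L^1$ and $\operatorname{Im}\zeta>0$, an eigenfunction is asymptotically parallel to $(1,0)$ at $-\infty$ and to $(0,1)$ at $+\infty$. The angle $\vartheta=\arctan|\Psi_2/\Psi_1|$ therefore passes from $0$ to $\pi/2$. Between these values,

$$
|\Psi|^2\vartheta'=\operatorname{Re}\left[e^{-i\arg(\Psi_1\Psi_2)}(\Psi_1\Psi_2'-\Psi_2\Psi_1')\right]. \tag{13}
$$

The condensate contributes $-\operatorname{Im}\zeta\,\sin2\vartheta$ to $\vartheta'$.

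*Proof of (5).* The bracket $\Psi_1\Psi_2'-\Psi_2\Psi_1'$ is a determinant, so the contribution of $u$ to it has modulus at most $|u||\Phi|^2/|\det P|$. With $c=\cos\alpha/\cosh z$,

$$
|\det P|=(1+|p|^2)\sqrt{1-c^2},\qquad|\Phi|^2\le(1+|p|^2)(1+c\sin2\vartheta)|\Psi|^2 .
$$

Hence $\vartheta'<|u|(1+c\sin2\vartheta)/\sqrt{1-c^2}$ when $0<\vartheta<\pi/2$, and

$$
S>\int_0^{\pi/2}\frac{\sqrt{1-c^2}\,d\vartheta}{1+c\sin2\vartheta}=\arccos c .\qquad∎
$$

For a positive box of area $S<\pi/2$ and vanishing width, the transfer matrix of (2) tends to $e^{iS\sigma_2}$. The $(1,1)$ entry of $P^{-1}e^{iS\sigma_2}P$ is $\cos S-(i/\zeta)\sin S$, which vanishes at $\lambda=i/\cos S$. By Hurwitz's theorem the boxes have eigenvalues tending to this point. So the upper bound in (6) is sharp.

### Proof of the elliptic bound (4)

Complex conjugation of (2) reverses the sign of $\alpha$, and the case $\alpha=0$ is trivial. So let $\alpha>0$. Write $\lambda=\xi+i\eta$, $C=\operatorname{sech}z$ and $T=\tanh z$. Then $\xi C=T\sin\alpha$ and $\eta C=\cos\alpha$.

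Define the unit vector $\mathbf s$ by

$$
s_1+is_2=\frac{2\Phi_1^*\Phi_2}{|\Phi|^2},\qquad s_3=\frac{|\Phi_1|^2-|\Phi_2|^2}{|\Phi|^2}.
$$

From (2), with $\mathbf e_3=(0,0,1)$,

$$
\mathbf s'=2\,\boldsymbol\Omega\times\mathbf s+2\eta(\mathbf e_3-s_3\mathbf s),\qquad\boldsymbol\Omega=(-b,\,-1-a,\,\xi). \tag{14}
$$

An eigenfunction connects

$$
\mathbf s_-=(-C\cos\alpha,-C\sin\alpha,T)\quad\text{to}\quad\mathbf s_+=(-C\cos\alpha,C\sin\alpha,-T).
$$

We cover the sphere by nested caps that the unperturbed flow cannot leave. For $0\le r\le\pi$ define $\beta(r)\in[\alpha,\pi-\alpha]$ and the center $\mathbf n(r)$ by

$$
\cos\beta=\cos\alpha\cos r,\qquad\mathbf n=(-C\cos\beta,-C\sin\beta,T).
$$

Then $\mathbf n(0)=\mathbf s_-$ and $\mathbf n(\pi)=-\mathbf s_+$. The derivative $\dot\beta=d\beta/dr$ satisfies

$$
0\le\dot\beta\le\cos\alpha,\qquad 1-\dot\beta^2=\sin^2\alpha/\sin^2\beta .
$$

The center moves with speed at most $\cos\alpha<1$. So the equation $\operatorname{dist}(\mathbf s,\mathbf n(r))=r$ has a unique solution $r(\mathbf s)$. This function is Lipschitz, equals $0$ only at $\mathbf s_-$, equals $\pi$ only at $\mathbf s_+$, and is smooth elsewhere.

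Take the tangent frame $\mathbf e=(T\cos\beta,T\sin\beta,C)$, $\mathbf f=(\sin\beta,-\cos\beta,0)$ at $\mathbf n$. It satisfies $\dot{\mathbf n}=C\dot\beta\,\mathbf f$, $\mathbf e\times\mathbf n=\mathbf f$ and $\mathbf f\times\mathbf n=-\mathbf e$. Write

$$
\mathbf s=\mathbf n\cos r+\mathbf t\sin r,\qquad\mathbf t=t_1\mathbf e+t_2\mathbf f,\qquad t_1^2+t_2^2=1 .
$$

Differentiating $\mathbf s\cdot\mathbf n(r)=\cos r$ along (14) gives

$$
\tfrac12(1+C\dot\beta t_2)\,r'=(\boldsymbol\Omega\times\mathbf n)\cdot\mathbf t+\eta Ct_1\cos r-\eta T\sin r .
$$

Insert $\boldsymbol\Omega\times\mathbf n=(\boldsymbol\Omega\cdot\mathbf e)\mathbf f-(\boldsymbol\Omega\cdot\mathbf f)\mathbf e$ and $\eta C\cos r=\cos\beta$. The right side becomes

$$
-T\big[\eta\sin r+t_2(\sin\beta-\sin\alpha)\big]+t_1(b\sin\beta-a\cos\beta)-Tt_2(a\sin\beta+b\cos\beta).
$$

Since $\sin^2\beta=\sin^2\alpha+\cos^2\alpha\sin^2r$, for $0<r<\pi$ we have

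$$
0\le\sin\beta-\sin\alpha\le\cos\alpha\sin r<\eta\sin r .
$$

The first term is therefore negative. By the Cauchy–Schwarz inequality, the other two total at most $|u|\sqrt{1-C^2t_2^2}$.

Finally, apply the identity $(1+\dot\beta y)^2-(1-y^2)(1-\dot\beta^2)=(y+\dot\beta)^2$ with $y=Ct_2$. We obtain

$$
r'<\frac{2|u|}{\sqrt{1-\dot\beta^2}}=2|u|\frac{\sin\beta}{\sin\alpha}.
$$

Since $r$ passes from $0$ to $\pi$,

$$
2S>\int_0^\pi\frac{\sin\alpha\,dr}{\sqrt{1-\cos^2\alpha\cos^2r}}=2S_1(\alpha).
$$

This completes the proof of Theorem 1 and gives the lower bound in Theorem 2(a). ∎

### Lower bounds for pairs and for a fixed phase

Consider eigenvalues within a small distance $\delta$ of $\lambda_0$, with the upper sign for the right side of the cut and the lower sign for the left. Then $\lambda/\zeta=\pm i\kappa+O(\delta)$ and $\operatorname{Im}(1/\zeta)=O(\delta)$. Equations (12) and (13) give

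$$
\vartheta_\pm'\le|b\mp\kappa a\cos2\vartheta_\pm|+C_0\delta|u|, \tag{15}
$$

where $C_0$ depends only on $\alpha$.

For $u=e^{i\varphi}f$ this yields

$$
S\ge\int_0^{\pi/2}\frac{d\vartheta}{|\sin\varphi\mp\kappa\cos\varphi\cos2\vartheta|+C_0\delta}.
$$

Note that $\sin^2\varphi-\kappa^2\cos^2\varphi=g^2$. As $\delta\to0$, the integral tends to $\pi/(2g)$ if $g^2>0$, and to infinity otherwise. This is the lower bound in (c).

For a pair, the same $u$ must drive both angles. First let $\kappa\ge1$. Put $Y_1=-\kappa\cos2\vartheta_+$, $Y_2=-\kappa\cos2\vartheta_-$ and $c_j=\sqrt{\kappa^2-Y_j^2}$. Both $Y_j$ pass from $-\kappa$ to $\kappa$, and

$$
Y_1'\le2c_1\big(|b+aY_1|+C_0\delta|u|\big),\qquad Y_2'\le2c_2\big(|b-aY_2|+C_0\delta|u|\big). \tag{16}
$$

Let $m=(Y_1+Y_2)/2$ and $d=(Y_1-Y_2)/2$. Define an odd function $M(Y_1,Y_2)$ by

$$
M=\begin{cases}
m/\sqrt{1+d^2},&Y_1Y_2\le1,\\[2pt]
\cot\frac12(\gamma_1+\gamma_2),&Y_1Y_2\ge1,\quad Y_j=\cot\gamma_j,\ \ 0<\gamma_j<\frac\pi2 .
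\end{cases}
$$

The formulas agree on $Y_1Y_2=1$, which is exactly the set $|M|=1$. The function $M$ is locally Lipschitz, smooth off this set, and satisfies $M(Y,Y)=Y$.

We claim that, off $|M|=1$, the derivatives $M_j=\partial M/\partial Y_j$ are positive and

$$
c_1M_1|b+aY_1|+c_2M_2|b-aY_2|\le|u|\max(1,|M|)\sqrt{\kappa^2-M^2}. \tag{17}
$$

Put $\mathbf v_1=M_1(1,Y_1)$, $\mathbf v_2=M_2(1,-Y_2)$ and $w_j=|\mathbf v_j|^2+|\mathbf v_1\cdot\mathbf v_2|$. The left side of (17) is at most $|u|\max_\pm|c_1\mathbf v_1\pm c_2\mathbf v_2|$. Using $2c_1c_2\le c_1^2+c_2^2$,

$$
\max_\pm|c_1\mathbf v_1\pm c_2\mathbf v_2|^2\le\kappa^2W-R,\qquad W=w_1+w_2,\quad R=w_1Y_1^2+w_2Y_2^2 .
$$

*The region $Y_1Y_2>1$.* By oddness take $Y_j>0$, so that $\Gamma=\gamma_1+\gamma_2<\pi/2$. Here $M_j=\sin^2\gamma_j/(1-\cos\Gamma)>0$, and

$$
w_1=\frac{\sin\Gamma\sin\gamma_1\cos\gamma_2}{(1-\cos\Gamma)^2}=\frac{M^2Y_2}{Y_1+Y_2},\qquad w_2=\frac{M^2Y_1}{Y_1+Y_2}.
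$$

Thus $W=M^2$ and $R=M^2Y_1Y_2$. The addition formula for the cotangent gives $M^2-1=(Y_1Y_2-1)M/m$, and its convexity gives $M\le m$. Hence $Y_1Y_2\ge M^2$, and $\kappa^2W-R\le M^2(\kappa^2-M^2)$.

*The region $Y_1Y_2<1$.* Put $Q=1+d^2$ and $\tau=1-M^2\in(0,1]$, so that $1-Y_1Y_2=Q\tau$. Then

$$
M_1=\frac{1-dY_2}{2Q^{3/2}},\qquad M_2=\frac{1+dY_1}{2Q^{3/2}} .
$$

Both are positive, because $dY_2$ and $-dY_1$ are at most $Y_1Y_2/2$. Also $\mathbf v_1\cdot\mathbf v_2>0$, so $w_j=\mathbf v_j\cdot(\mathbf v_1+\mathbf v_2)$. Substitution gives

$$
\mathbf v_1+\mathbf v_2=Q^{-1/2}(1,\ d\tau),
$$

$$
Y_1^2\mathbf v_1+Y_2^2\mathbf v_2=Q^{-1/2}\big(M^2+d^2\tau,\ \ d\,[2M^2+\tau(m^2+d^2)]\big).
$$

It follows that $1-W=d^2(1-\tau^2)/Q\ge0$ and $R\ge(M^2+d^2\tau)/Q$. Therefore

$$
1-W+R\ge(M^2+d^2)/Q\ge M^2 .
$$

Since $\kappa\ge1$, we get $\kappa^2W-R\le\kappa^2-(1-W+R)\le\kappa^2-M^2$. This proves (17).

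Inequality (17) with $(a,b)=(0,1)$ also bounds the error terms in (16). Hence, almost everywhere,

$$
M'\le2(1+C_0\delta)|u|\max(1,|M|)\sqrt{\kappa^2-M^2}.
$$

As $M$ passes from $-\kappa$ to $\kappa$,

$$
(1+C_0\delta)S\ge\int_{-\kappa}^{\kappa}\frac{dM}{2\max(1,|M|)\sqrt{\kappa^2-M^2}}=S_2(\alpha).
$$

For $\kappa<1$, (15) is the case $\kappa=1$ with $a$ replaced by $\kappa a$. Since $|\kappa a+ib|\le|u|$, the same argument gives $(1+C_0\delta)S\ge\pi/2$. This proves the lower bound in (b). ∎

### Averaging over the carrier

We use the following form of the standard averaging argument. Consider

$$
\chi_X=(-i\nu\sigma_3+V(X))\chi,\qquad\operatorname{Im}\nu>0,\quad V\in L^1 .
$$

Take the solution with $e^{i\nu X}\chi\to(1,0)$ at $-\infty$, and let $\Delta=\lim_{X\to+\infty}e^{i\nu X}\chi_1$. The zeros of $\Delta$ are the eigenvalues, and their orders are the multiplicities. We write $V_\varepsilon\rightharpoonup V$ if the $V_\varepsilon$ have a common integrable majorant and their integrals over every interval converge to those of $V$.

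**Lemma.** *(i) If $\nu_\varepsilon\to\nu$ and $V_\varepsilon\rightharpoonup V$, then $\Delta_\varepsilon\to\Delta$.*

*(ii) If $\operatorname{Im}\nu_\varepsilon\to\infty$, the $V_\varepsilon$ have a common integrable majorant, and $(V_\varepsilon)_{11}\rightharpoonup0$, then $\Delta_\varepsilon\to1$.*

*Proof.* The $n$-th term of the Volterra series for $\Delta$ is an integral over $X_1<\dots<X_n$. Its integrand consists of products of entries of $V(X_1),\dots,V(X_n)$. Each passage from an entry $V_{21}(X_j)$ to the next entry $V_{12}(X_l)$ carries the factor $e^{2i\nu(X_l-X_j)}$, whose modulus is at most one. The term is bounded by $\mathrm{const}^n/n!$, so it suffices to pass to the limit term by term.

In (i), the products converge weakly in $L^1(\mathbb R^n)$ and the exponentials converge boundedly. In (ii), every term containing an exponential tends to zero by dominated convergence. The other terms sum to $\exp\int V_{11}\to1$. ∎

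In our applications $\Delta_\varepsilon$ is analytic in $\nu$. Then (i) gives locally uniform convergence, and Hurwitz's theorem applies.

### Perturbations attaining the thresholds

Choose a smooth even function $h$ with $h(\theta+\pi)=-h(\theta)$, normalized so that the mean of $h\cos\theta$ is $1$. By concentrating $h$ near $0$ and $\pi$, we make the mean of $|h|$ arbitrarily close to $1$. Take

$$
u=\varepsilon U(\varepsilon x)h(kx),\qquad U=\mathsf a+i\mathsf b\in C_c^\infty .
$$

As $\varepsilon\to0$, the amplitude vanishes and the area tends to $\int|U|\,dX$ times the mean of $|h|$.

In (12) put $\zeta=\pm k/2+\varepsilon\nu$ and $\Psi=e^{\mp ikx\sigma_3/2}(y_1,iy_2)^T$. The Lemma gives the limiting system

$$
y_{1X}=-i\nu y_1-(\mathsf b\pm\kappa\mathsf a)y_2,\qquad y_{2X}=i\nu y_2+(\mathsf b\mp\kappa\mathsf a)y_1 . \tag{18}
$$

The combinations $\mathsf b\pm\kappa\mathsf a$ are the amplitudes of the growing and decaying modes, familiar from the periodic problem [16]. Each eigenvalue of (18) yields eigenvalues tending to $\lambda_0$ from the corresponding side. It remains to find $U$ with the required eigenvalues and with $\int|U|\,dX$ arbitrarily close to the threshold. A diagonal sequence then completes the proof of Theorem 2.

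*Cases (a) and (c).* Take the upper sign and $\nu=i\omega$ with $\omega>0$. The polar angle of $(y_1,y_2)$ obeys

$$
\vartheta_X=-\omega\sin2\vartheta+\mathsf b-\kappa\mathsf a\cos2\vartheta .
$$

Prescribe a smooth nondecreasing $\vartheta(X)$, equal to $0$ for $X\le0$ and to $\pi/2$ for $X\ge1$. Put $G=\vartheta_X+\omega\sin2\vartheta$. In the two cases choose, respectively,

$$
U=\frac{G\,(i-\kappa\cos2\vartheta)}{1+\kappa^2\cos^22\vartheta},\qquad U=\frac{G\,e^{i\varphi}}{\sin\varphi-\kappa\cos\varphi\cos2\vartheta}.
$$

The second denominator does not vanish when $g^2>0$. The prescribed angle solves the equation, so $i\omega$ is an eigenvalue. As $\omega\to0$, the integral $\int|U|\,dX$ tends to $S_1$ and to $\pi/(2g)$, respectively. In case (c), Proposition 3 supplies the partner eigenvalue.

*Case (b), $\kappa>1$.* Put $\sigma=\frac12\operatorname{arccosh}\kappa$ and $t=\tanh\sigma$. Let $U$ consist of three narrow bumps at $X=-1,0,1$, each of constant phase, with integrals $-\sigma/\kappa$, $ib_0$ and $\sigma/\kappa$. In the limit of zero width their transfer matrices are $e^{\pm\sigma\sigma_1}$, the rotation through $b_0$, and $e^{\mp\sigma\sigma_1}$. Each gap contributes $\operatorname{diag}(1,w)$, up to a scalar factor, with $w=e^{2i\nu}$. Multiplying,

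$$
\Delta=\cosh^2\sigma\,\big[(1-t^2w^2)\cos b_0\mp2tw\sin b_0\big].
$$

This vanishes at $\pm tw=\tan(\pi/4-b_0/2)$. Since $(1-t^2)/(1+t^2)=1/\kappa$, the root satisfies $0<|w|<1$ whenever $\arcsin(1/\kappa)<b_0<\pi/2$.

Thus $\Delta$ has infinitely many zeros with $\operatorname{Im}\nu>0$ for both signs. Any finite number of them persist for sufficiently narrow smooth bumps. The integral $\int|U|\,dX=b_0+2\sigma/\kappa$ tends to $S_2$ as $b_0$ decreases to $\arcsin(1/\kappa)$.

*Case (b), $\kappa\le1$.* Use two bumps at unit distance, each with integral $ib_0/2$. For both signs the limit is $\Delta=\cos^2(b_0/2)-w\sin^2(b_0/2)$. This has infinitely many zeros with $\operatorname{Im}\nu>0$ when $b_0$ is slightly greater than $\pi/2$. ∎

### Eigenvalues of wave packets

We now prove Theorem 4.

*Pairs.* Put $\zeta=k/2+\varepsilon\nu$ and $\Psi=e^{-ikx\sigma_3/2}\chi$ in (12). The diagonal entries of $V_\varepsilon$ tend weakly to zero. The off-diagonal entries tend weakly to

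$$
i(\sin\varphi+\kappa\cos\varphi)F^*\quad\text{and}\quad i(\sin\varphi-\kappa\cos\varphi)F .
$$

The Volterra series depends on the two constants only through their product, which is $-g^2$.

For $g^2>0$, the limit of $\Delta_\varepsilon$ is therefore that of the focusing system with potential $gF^*$. For $g^2\le0$ it is that of a self-adjoint system, which has no zeros with $\operatorname{Im}\nu>0$. The Lemma and the symmetry in Proposition 3 give the first family.

*Kuznetsov–Ma eigenvalues.* Let $B>0$ and pass to the real problem of Proposition 3. Put $\zeta=i\varepsilon\omega$ and $\mu=i\tilde\eta$, where $\tilde\eta=\sqrt{B^2+\varepsilon^2\omega^2}$. The functions $y=\Phi_1-\Phi_2$ and $\tilde y=\Phi_1+\Phi_2$ satisfy

$$
y'=(\tilde\eta+B+f)\tilde y,\qquad\tilde y'=(\tilde\eta-B-f)y .
$$

Introduce

$$
\rho=\tilde\eta+B,\quad\Lambda=\rho+f,\quad J=\frac{Fe^{ikx}}{ik}+\text{c.c.},\quad J_1=\frac{F_Xe^{ikx}}{ik}+\text{c.c.}
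$$

Then $\varepsilon J'=f+\varepsilon^2J_1$. The substitution $\tilde y=\varepsilon(v/\rho-Jy)$ gives exactly

$$
y_X=v+(f/\rho)v-\Lambda Jy,\qquad v_X=(\omega^2+\rho J_1-\rho\Lambda J^2)y+\Lambda Jv . \tag{19}
$$

For bounded $\omega$, the coefficients $f/\rho$, $\Lambda J$ and $\rho J_1$ tend weakly to zero, while $\rho\Lambda J^2\rightharpoonup8B^2|F|^2/k^2$. This is the mechanism by which a rapidly oscillating potential creates an effective well [17].

In the variables $\chi_{1,2}=y\pm v/\omega$ the Lemma applies with $\nu=i\omega$, and the limit is (11). The resulting eigenvalues have $\mu\to iB$. By (9) they are exactly imaginary for small $\varepsilon$. This gives the second family.

*There are no others.* Suppose that further eigenvalues with $\operatorname{Im}\zeta>\delta\varepsilon$ exist along a sequence $\varepsilon\to0$. We pass to subsequences as needed.

First let $B=0$, or let $|\zeta|$ stay away from zero. In the variable $X$, the perturbation in (12) is bounded by a constant times $|F|$, and its diagonal tends weakly to zero. There are three possibilities.

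- If $\operatorname{Im}\zeta/\varepsilon\to\infty$, part (ii) of the Lemma gives $\Delta_\varepsilon\to1$, a contradiction.
- Suppose $\operatorname{Im}\zeta/\varepsilon$ is bounded and $|\operatorname{Re}\zeta\mp k/2|/\varepsilon\to\infty$ for both signs. Remove $\operatorname{Re}\zeta$ by the gauge $e^{-ix\sigma_3\operatorname{Re}\zeta}$. The off-diagonal entries then tend weakly to zero by the Riemann–Lebesgue lemma, and again $\Delta_\varepsilon\to1$.
- Otherwise $\zeta=\pm k/2+\varepsilon\nu$ with $\nu$ convergent and $\operatorname{Im}\nu\ge\delta$. These eigenvalues were already counted.

Now let $B>0$ and $\zeta\to0$. By (9), $\zeta=i\varepsilon\omega$ with real $\omega>\delta$. Bounded $\omega$ were already counted. If $\omega\to\infty$, system (19) in the variables $\chi_{1,2}$ has

$$
V_\varepsilon=-\Lambda J\sigma_1+O\big(\varepsilon\omega|F|+(|F_X|+|F|^2)/\omega\big),\qquad\varepsilon\omega\to0 .
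$$

Part (ii) of the Lemma gives $\Delta_\varepsilon\to1$, a contradiction. ∎

## References

1. V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
2. E.A. Kuznetsov, Sov. Phys. Dokl. **22**, 507 (1977); Y.-C. Ma, Stud. Appl. Math. **60**, 43 (1979).
3. V.E. Zakharov and A.A. Gelash, Phys. Rev. Lett. **111**, 054101 (2013); A.A. Gelash and V.E. Zakharov, Nonlinearity **27**, R1 (2014).
4. A.A. Gelash, *Formation of rogue waves from the locally perturbed condensate*, arXiv:1709.01913.
5. A. Gelash, G. Xu and B. Kibler, Phys. Rev. Research **4**, 033197 (2022).
6. G. Biondini, S. Li and D. Mantzavinos, Commun. Math. Phys. **382**, 1495 (2021).
7. M. Conforti, S. Li, G. Biondini and S. Trillo, Opt. Lett. **43**, 5291 (2018).
8. S. Trillo and M. Conforti, Opt. Lett. **44**, 4275 (2019).
9. G. Biondini and X. Luo, Phys. Lett. A **382**, 2632 (2018).
10. I. Mullyadzhanov et al., *Numerical direct scattering transform for breathers*, arXiv:2308.04568.
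11. M. Klaus and J.K. Shaw, Phys. Rev. E **65**, 036607 (2002); SIAM J. Math. Anal. **34**, 759 (2003).
12. G. Biondini and E. Fagerstrom, SIAM J. Appl. Math. **75**, 136 (2015).
13. J.-C. Cuenin, A. Laptev and C. Tretter, Ann. Henri Poincaré **15**, 707 (2014).
14. B. Thaller, *The Dirac Equation* (Springer, 1992), Ch. 5.
15. J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).
16. P.G. Grinevich and P.M. Santini, Nonlinearity **31**, 5258 (2018).
17. V. Duchêne, I. Vukićević and M.I. Weinstein, Commun. Pure Appl. Math. **67**, 83 (2014).
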